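# Alternating Reachability and Number of Quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many quantifiers a first-order sentence needs in order to express the P-complete problems of path system accessibility and alternating reachability on unordered structures with $n$ elements. Immerman proved a lower bound of $2^{\Omega(\sqrt{\log n})}$ in 1981, and the trivial upper bound is linear. We close this gap for path systems up to a factor of $\log\log n$: quantifier rank $\Omega(n/(\log n\log\log n))$ is necessary, even with counting quantifiers, and $O(n/\log n)$ quantifiers suffice. The same lower bound holds for alternating reachability, for which we give a sublinear upper bound on arbitrary graphs.

## 1. Introduction

A property that is not first-order definable can still be defined on the structures of any bounded size. For a property $P$, let $\mathrm{qn}_P(n)$ be the least number of quantifiers in a sentence that agrees with $P$ on all structures with at most $n$ elements. Let $\mathrm{qr}_P(n)$ be the least quantifier rank of such a sentence. Clearly
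$$\mathrm{qr}_P(n)\le \mathrm{qn}_P(n)\le n+1 .$$
Throughout, structures are finite and have no built-in order, and logarithms are to base 2.

For ordinary reachability, both measures are $\Theta(\log n)$. We consider its two standard P-complete counterparts.

A *path system* [Coo74] has unary relations $S$ and $T$ and a ternary relation $R$, whose triples are called *rules*. The *accessible* elements form the least set that contains $S$, and contains $x$ whenever $R(x,y,z)$ holds with $y$ and $z$ accessible. The property PATH says that some element of $T$ is accessible.

An *alternating graph* is a directed graph with constants $s,t$ in which each vertex is either existential or universal. The *winning* vertices form the least set that contains

- the vertex $t$,
- every existential vertex with a winning successor, and
- every universal vertex that has successors, all of them winning.

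The other vertices are *losing*. The property AREACH says that $s$ is winning.

In the paper that introduced the number of quantifiers as a complexity measure, Immerman [Imm81] proved a lower bound of $2^{\Omega(\sqrt{\log n})}$ for alternating reachability; see also [Imm99]. This exceeds every power of $\log n$, but it is below every power of $n$. We know of no later improvement. We show that the answer is close to linear, but is not linear.

**Theorem 1.1.** *For $P=\mathrm{PATH}$,*
$$\Omega\!\left(\frac{n}{\log n\,\log\log n}\right)\le \mathrm{qr}_P(n)\le \mathrm{qn}_P(n)\le O\!\left(\frac{n}{\log n}\right).$$
*The same bounds hold for AREACH on graphs in which every universal vertex has exactly two successors. The lower bounds hold even if counting quantifiers are allowed.*

**Theorem 1.2.** *For $P=\mathrm{AREACH}$ on arbitrary alternating graphs, and every $\varepsilon>0$,*
$$\Omega\!\left(\frac{n}{\log n\,\log\log n}\right)\le \mathrm{qr}_P(n)\le \mathrm{qn}_P(n)\le O\!\left(\frac{n}{(\log n)^{1/2-\varepsilon}}\right).$$

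Thus all of these functions are $n/(\log n)^{\Theta(1)}$. We do not remove the remaining factor of $\log\log n$ in Theorem 1.1, or the larger factor in Theorem 1.2.

The lower bound is the main result. It comes from a circuit of parity gates in which Duplicator can conceal a single false claim for a nearly linear number of rounds. The difficulty is that three variables suffice to expose the claim, one gate at a time. So no fixed hiding place is safe, and Duplicator must keep moving the error without contradicting anything she has already said.

### 1.1. Related work

Cai, Fürer and Immerman [CFI92] proved a linear lower bound on quantifier rank for a polynomial-time property. Their structures require linearly many *variables*, so their argument cannot apply to a property definable in fixed-point logic.

Linear and superlinear bounds on rank are known when the number of variables is restricted; see Grohe [Gro99], Fürer [Für01], and Berkholz and Nordström [BN16]. In our setting Spoiler keeps every element that he selects. Our translation of parity equations into structures is the standard one used in this line of work.

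The bound $n/\log n$ is familiar from pebbling [HPV77, PTC77] and from tree-like resolution [BIW04]. Our upper bound for PATH is a direct application of the argument of Hopcroft, Paul and Valiant [HPV77], in the two-person form due to Dymond and Tompa [DT85]. The matching pebbling lower bound does not carry over, as Section 4 explains.

Our circuit borrows from Paul, Tarjan and Celoni [PTC77] the idea of placing two copies of a smaller graph in series. Its sparse layers are in the spirit of Spielman's codes [Spi96]. Duplicator's bookkeeping combines boundaries of sets of equations, as in [BW01], with positions that are lightly touched at every scale, as in [EGS75].

Fagin, Lenchner, Regan and Vyas [FLRV25] showed that selecting a previously selected element can matter when quantifiers are counted. Such moves are how our players send messages. Related encodings are used in [FLVW22, CFI+24].

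### 1.2. Overview of the Sections

Section 2 supplies two tools for writing sentences with few quantifiers, and Section 3 uses them to prove the upper bounds. Section 4 introduces a game on parity circuits and shows why the obvious circuits are too easy. In Section 5 we build a hard circuit, and in Section 6 we give Duplicator's strategy on it. Section 7 completes the proofs of the two theorems, and Section 8 concludes.

## 2. Preliminaries

We describe sentences by means of *dialogues* between two players, Prover and Skeptic. Fix $P$ and $n$. A dialogue has a fixed number of moves, each assigned in advance to one of the players. A move consists of an element of the structure and a message from $\{1,\dots,\lceil\sqrt n\rceil\}$. The *record* of a play consists of the messages and the atomic type of the tuple of selected elements.

To design a dialogue, we specify an *honest* strategy for Skeptic on each structure with at most $n$ elements that does not satisfy $P$. A record is *impossible* if it never arises on such a structure when Skeptic is honest.

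**Lemma 2.1.** *Suppose that, in a dialogue with $q$ moves, Prover can force an impossible record on every structure with at most $n$ elements that satisfies $P$. Then $\mathrm{qn}_P(n)\le 2q+2\lceil\sqrt n\rceil$.*

*Proof.* Let $k=\lceil\sqrt n\rceil$. Begin with $\exists c_1\cdots\exists c_k$. Then add two quantifiers for each move, existential for Prover and universal for Skeptic. The first selects the element. The second selects an element $y$, which is read as message $i$ if $y=c_i$, and as message 1 if $y$ is none of the $c_i$. The quantifier-free part says that the $c_i$ are distinct and that the record is impossible.

This sentence is correct on structures with between $k$ and $n$ elements, and it is false on smaller ones. Take its disjunction with a $k$-quantifier sentence that describes the structures satisfying $P$ that have fewer than $k$ elements. ∎

In particular, a player can send $O(n)$ bits in $O(n/\log n)$ moves.

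The next lemma is a version of the theorem of [HPV77, DT85]. We include a proof because we need it without any bound on degrees.

**Lemma 2.2 (Descent Lemma).** *Let $G$ be a known acyclic digraph with at most $m$ edges, where $m\ge3$. Some vertices are marked, and some marked vertices carry a pointer to a marked predecessor. Inspecting a vertex reveals whether it is marked, and its pointer if it has one. Given one marked vertex, $O(m/\log m)$ inspections suffice to find and inspect a marked vertex with no pointer.*

*Proof.* Order the vertices so that predecessors come first. To *solve* an interval $I$ is to find and inspect a marked vertex of $I$ with no pointer into $I$, given some marked vertex of $I$. Let $f(m)$ be the worst-case cost for intervals that span at most $m$ edges, where $m$ is real. Following pointers shows that $f(m)\le m+1$.

Let $m$ be large, and let $I$ span more than $m/2$ and at most $m$ edges. Let $v$ be the first vertex such that more than $m/2$ of these edges have their heads at or before $v$. Let $I^-$ and $I^+$ be the parts of $I$ before and after $v$, and let $x$ be the number of edges from $I^-\cup\{v\}$ to $I^+$. Then $I^-$ spans at most $m/2$ edges, and $I^+$ spans at most $m/2-x$.

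Once we know a marked vertex in $I^-\cup\{v\}$, we can finish at cost $1+f(m/2)$. So suppose that the given vertex is in $I^+$, and put $y=3m/\ln m$.

If $x\le y$, inspect the tails of the $x$ edges. If one is marked, finish as above. If none is, solving $I^+$ solves $I$. If $x>y$, first solve $I^+$, and finish as above if the resulting pointer leads into $I^-\cup\{v\}$. Hence
$$f(m)\le 1+f(m/2)+\max\{y,\ f(m/2-y)\}.$$

We show by induction that $f(m)\le cm/\ln m$ for $m\ge 3$, where $c\ge10$ is large enough to cover small $m$. For large $m$, the first alternative is at most $(4+0.6c)m/\ln m$. Since $m/2-y\ge m/3$, the second is at most
$$1+\frac{c(m-y)}{\ln m-2}=1+\frac{cm}{\ln m}-\frac{cm}{\ln m\,(\ln m-2)}\le\frac{cm}{\ln m}.\qquad∎$$

## 3. Upper Bounds

**Proposition 3.1.** $\mathrm{qn}_{\mathrm{PATH}}(n)=O(n/\log n)$. *The same holds for AREACH when every universal vertex has exactly two successors.*

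*Proof.* Prover repeatedly selects an element, and Skeptic says whether it is accessible. An honest Skeptic tells the truth. Giving two different answers about one element makes the record impossible, so we may assume that Skeptic is consistent.

Suppose that PATH holds. List the accessible elements so that each one outside $S$ follows by a rule from two earlier ones, which we take as its predecessors. This gives an acyclic digraph with at most $2n$ edges. Regard an element as marked if Skeptic calls it inaccessible. Prover inspects an element by asking about it and its predecessors. A marked element points to a marked predecessor if it has one.

Prover first asks about an accessible element of $T$. Unless Skeptic calls it inaccessible, the record is already impossible. Lemma 2.2 now leads to an element that is called inaccessible, although it lies in $S$ or follows by a rule from two elements that are called accessible. This record is impossible, and Lemma 2.1 applies.

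The argument for alternating graphs is the same. The predecessors of a winning vertex are the one or two successors that justify it. ∎

With unrestricted universal vertices, this digraph may have quadratically many edges. We shall replace it by a much sparser one.

Write $N(v)$ for the set of successors of $v$. Given a sequence $p_1,\dots,p_k$ of *landmark* vertices, the *address* of a vertex $w$ is the bit string that records which of the sets $N(p_i)$ contain $w$. The vertices with a given address form a *class*, and $C(w)$ denotes the class of $w$. For a class $C$, put
$$d(v,C)=\min\{|C\cap N(v)|,\ |C\setminus N(v)|\}.$$
We say that $v$ *splits* $C$ if $d(v,C)>0$.

**Lemma 3.2.** *Fix $0<\gamma<1$, and let $1\le k\le n$. Every digraph with at most $n$ vertices has $k$ landmarks such that $\sum_C d(v,C)\le D$ for every $v$, where $D=O((n/k)^{1/\gamma})$.*

*Proof.* The potential $\sum_C|C|^\gamma$ lies between 1 and $n$. For $c\ge2d>0$, the expression $d^\gamma+(c-d)^\gamma-c^\gamma$ increases with $c$, and so it is at least $(2-2^\gamma)d^\gamma$. Adding $v$ as a landmark therefore raises the potential by at least
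$$(2-2^\gamma)\sum_C d(v,C)^\gamma\ \ge\ (2-2^\gamma)\Big(\sum_C d(v,C)\Big)^\gamma.$$
Start with any one landmark, and add landmarks as long as some vertex raises the potential by more than $n/k$. There are fewer than $k$ additions, and the required bound holds when we stop. Pad the sequence by repetition. ∎

**Proposition 3.3.** *For every $\varepsilon>0$, we have $\mathrm{qn}_{\mathrm{AREACH}}(n)=O(n/(\log n)^{1/2-\varepsilon})$.*

*Proof.* Fix $\gamma$ and $k$ as in Lemma 3.2, and assume $D\ge 1$. Fix a family of $2^n n(k+1)$ functions $\{0,1\}^k\to\{0,1\}$ that realizes every pattern of values on every set of at most $n$ addresses. A random family works: there are at most $2^{(k+1)n}$ requirements, and each fails with probability at most $e^{-n(k+1)}$.

*The dialogue.* Prover selects $k$ landmarks. Skeptic then names a function $h$ in the family, which takes $O(n/\log n)$ moves. An honest Skeptic makes $h$ equal to 1 on exactly those classes that contain a losing vertex.

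Prover now asks questions. Each question names a set of the form $\{w\}$, $N(v)$, $C(w)$ or $N(v)\cap C(w)$, by selecting $v$ and $w$. Skeptic either declares the set *clean*, meaning that it has no losing vertex, or *exhibits* a member that is claimed to be losing. An honest Skeptic tells the truth.

The record determines the address of each selected vertex, and its membership in each named set. So each of the following makes the record impossible:

1. An exhibited vertex lies outside the set asked about, lies in a set declared clean, or has an address on which $h=0$.
2. A class on which $h=1$ is declared clean.
3. The vertex $t$ is exhibited, or $\{s\}$ is declared clean.
4. An existential vertex is exhibited, and $\{w\}$ is declared clean for one of its successors $w$.
5. A universal vertex $v$ is exhibited, one of its successors is selected, and $N(v)$ is declared clean.

Suppose that $s$ is winning. We describe Prover's strategy, assuming for a contradiction that Skeptic avoids all five events.

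*The starting vertex.* Prover selects the landmarks of Lemma 3.2. List the winning vertices as $v_1=t,v_2,\dots$, so that each is justified by earlier ones. Call an index $i>1$ universal if $v_i$ is universal.

Suppose first that there is a class $C$ on which $h=1$, with $C\subseteq N(v_i)$ for some universal $i$. Prover chooses such a pair with $i$ least, and asks about $C$. Skeptic must exhibit some $v_j$ with $j<i$. If there is no such class, Prover asks about $\{s\}$, and we let $v_j=s$. In both cases $v_j$ has been exhibited, and
$$h=0\text{ on every class contained in }N(v_i),\text{ for every universal }i\le j.\tag{1}$$

*The sparse digraph.* Its vertices are the singletons $\{v_i\}$ with $i\le j$, and the *pieces* $X_{i,C}=N(v_i)\cap C$, where $i\le j$ is universal and $v_i$ splits $C$. Call a piece *large* if it contains more than half of its class. Predecessors are assigned as follows.

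- If $i>1$ and $v_i$ is existential, then $\{v_i\}$ has one predecessor $\{w\}$, where $w$ is an earlier successor of $v_i$.
- If $i$ is universal, the predecessors of $\{v_i\}$ are the pieces $X_{i,C}$.
- Suppose that $X_{i,C}$ is large and that some $X_{i',C}$ with $i'<i$ is large. Take the greatest such $i'$. The predecessors of $X_{i,C}$ are $X_{i',C}$ and the singletons contained in $X_{i,C}\setminus X_{i',C}$.
- The predecessors of any other piece are the singletons contained in it.

This digraph is acyclic. A piece that is not large receives $d(v_i,C)$ edges. The first large piece of $C$ receives at most $|C|$ edges. A later large piece receives at most $1+d(v_{i'},C)$ edges, and each pair $(i',C)$ is used once in this way. Hence there are $O(nD)$ edges in all.

*The descent.* Prover inspects a vertex of this digraph by asking about the corresponding set. It is marked if Skeptic exhibits a member. Its pointer is then found as follows.

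A piece is covered by its predecessors, so it points to one that contains the exhibited vertex. For an existential $v_i$, Prover asks about the sole predecessor, and Skeptic must exhibit its member. For a universal $v_i$, Prover selects a successor and asks about $N(v_i)$, and Skeptic must exhibit some $w\in N(v_i)$. Since $h=1$ on $C(w)$, statement (1) shows that $v_i$ splits $C(w)$. The pointer goes to $X_{i,C(w)}$.

All answers agree with the marking in which a set is marked if it contains a vertex exhibited at some time during the play. Starting at $\{v_j\}$, Lemma 2.2 finds an inspected marked vertex with no pointer. This can only be $\{t\}$, which is the desired contradiction.

The dialogue has $O(k+nD/\log n)$ moves. For $k=\lceil n/(\log n)^{\gamma/(1+\gamma)}\rceil$, this is $O(k)$. Take $\gamma$ close to 1 and apply Lemma 2.1. ∎

## 4. Interlude: Why Pebbling Lower Bounds Do Not Suffice

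A *parity circuit* is an acyclic digraph whose vertices are called *gates*. A gate *reads* its predecessors, which are its *inputs*. We also treat each gate $g$ as a variable over $\mathbb F_2$. The *equation of $g$* says that $g$ is the sum of its inputs. In the only solution of all these equations, every gate is 0.

The *query game* is played on a parity circuit with a distinguished gate $z$. A position is a set $Q$ of gates together with a map $\sigma:Q\to\mathbb F_2$. Initially $Q=\{z\}$ and $\sigma(z)=1$. In each round Spoiler adds a gate to $Q$, and Duplicator assigns it a value. She loses when $\sigma$ violates an equation all of whose variables are in $Q$. In Section 7 we turn her strategies into strategies for the Ehrenfeucht–Fraïssé game.

One might hope to take any graph that is hard to pebble. Consider, however, the pyramid of height $2^k$, with equations $x_{i,j}=x_{i-1,j}+x_{i-1,j+1}$. It needs more than $2^k$ pebbles [Coo74]. For every power $d$ of 2, its equations imply
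$$x_{i,j}=x_{i-d,j}+x_{i-d,j+d}.$$
The equation for $2d$ is the sum of three equations for $d$, which involve only three further variables. Spoiler asks for the two bottom corners, and obtains a violated equation for $d=2^k$. He then halves $d$ with every three queries, and wins in $O(k)$ rounds.

The trouble is that a long derivation can cancel down to a short equation. The circuit of the next section is designed to prevent this.

## 5. A Circuit with Few Short Consequences

We identify sets with their characteristic vectors over $\mathbb F_2$. Thus $+$ denotes symmetric difference, and $|X|$ denotes both size and Hamming weight.

**Lemma 5.1.** *Let $w\ge1$ be an integer, let $m=10^6w$, and let $m'\le3m$. Let $\mathcal X$ be a family of at most $2^w$ vectors in $\mathbb F_2^{m'}$. There is an $m\times m'$ matrix $M$, with at most seven ones in each column, such that*

(a) *$|MX|\ge3|X|$ whenever $|X|\le w$;*

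(b) *$|MX|\ge3w$ whenever $X\in\mathcal X$ and $|X|\ge w$.*

*Proof.* Let each column be the sum of seven independent random unit vectors. Consider a sum of $j\le 2w$ columns. If its weight is less than $3j$, then more than $2j$ of its $7j$ unit vectors repeat an earlier one. This has probability at most
$$p_j=2^{7j}(7j/m)^{2j}=(6272\,j^2/m^2)^j.$$
So (a) fails with probability at most
$$\sum_{j=1}^w(3em/j)^jp_j\le\sum_{j\ge1}0.052^j<0.06.$$

For (b), fix $X\in\mathcal X$ with $|X|\ge w$, and condition on all but $w$ of the columns indexed by $X$. Let $p$ be the conditional probability that $|MX|<3w$. If two independent choices of these $w$ columns both give $|MX|<3w$, then the sum of the $2w$ chosen columns has weight less than $6w$. Hence $p^2\le p_{2w}$, and so $p\le10^{-7w}$. Therefore (b) fails with probability at most $2^w10^{-7w}<0.01$. ∎

Fix $L\ge2$, and choose an integer $K=O(\log L)$ with
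$$K\ge8\log\big(10^6(L+1)K\big).$$
For $0\le h\le L$, put
$$w_h=K2^h,\qquad \theta_h=2^{h-1}.$$
Note that $\theta_0<1$, and that $2\theta_h\le w_{h-1}$ for $h\ge1$.

**The gates.** Take a complete binary tree of height $L$, whose leaves have height 0. Each node $u$ of height $h$ has an *entry block* $I_u$ and an *exit block* $O_u$, each consisting of $10^6w_h$ gates. Let $V_u$ be the set of all gates at $u$ and its descendants. Then
$$|V_u|=2\cdot10^6(h+1)w_h.$$
If $u$ has left child $l$ and right child $r$, we order $V_u$ as $I_u,V_l,V_r,O_u$, and we put $Y_u=O_u\cup I_l\cup I_r$. If $u$ is a leaf, we order $V_u$ as $I_u,O_u$, and we put $Y_u=O_u$.

**The wires.** We say that a set $Y$ *reads a block $B$ through $M$* if the rows of $M$ are indexed by $B$, its columns are indexed by $Y$, and each column lists the inputs in $B$ of the corresponding gate. The wires are the following.

- **(W1)** For every node $u$, the set $Y_u$ reads $I_u$ through a matrix $M_u$, which is chosen below.
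- **(W2)** If $u$ has height $h\ge1$ and children $l,r$, then $O_u\cup I_r$ reads $O_l$, and $O_u$ reads $O_r$. Both matrices come from Lemma 5.1, with $w=w_{h-1}$ and $\mathcal X=\emptyset$.

In each case the reading set is at most three times as large as the block. Every gate has at most 21 inputs, and they all precede it. The circuit has $O(2^LL\log L)$ gates. Let $z$ be any gate in the exit block of the root. No gate reads $z$.

For a set $U$ of gates, its *boundary* $\partial U$ is the set of variables that occur an odd number of times in the equations of the gates in $U$. The map $\partial$ is linear. If $Y$ is the set that reads a block $B$, and $M$ is the corresponding matrix, then
$$\partial U\cap B=(U\cap B)+M(U\cap Y).\tag{2}$$

**The matrices $M_u$.** We choose these from the leaves upwards. Let $u$ have height $h$, and write $V_u^\circ=V_u\setminus(I_u\cup O_u)$. Let $\mathcal X_u$ consist of the sets $U\cap Y_u$, as $U$ ranges over the subsets of $V_u^\circ\cup O_u$ with
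$$|U\cap O_u|\le15\theta_h\quad\text{and}\quad|\partial U\cap V_u^\circ|\le\theta_h.$$
The gates of $V_u^\circ$ are read only by gates of $V_u^\circ\cup O_u$. So $\mathcal X_u$ does not depend on $M_u$, or on any matrix chosen later.

Such a set $U$ is determined by $U\cap O_u$ and $\partial U\cap V_u^\circ$. Indeed, go backwards through $V_u^\circ$. Whether a gate is in $U$ is determined by whether it is in $\partial U$ and by which of its readers are in $U$. Hence $|\mathcal X_u|$ is at most the number of subsets of $V_u$ of size at most $16\theta_h=8\cdot2^h$. This gives
$$|\mathcal X_u|\le\left(\frac{e|V_u|}{8\cdot2^h}\right)^{8\cdot2^h}\le\big(10^6(L+1)K\big)^{8\cdot2^h}\le2^{w_h}.$$
Let $M_u$ be the matrix given by Lemma 5.1 for $w=w_h$ and $\mathcal X=\mathcal X_u$.

The next lemma says that a combination of equations cannot become heavy just inside $u$ without this showing in its boundary or at the blocks of $u$.

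**Lemma 5.2.** *Let $u$ have height $h$, and let $U$ be any set of gates with*
$$|\partial U\cap V_u|\le\theta_h,\qquad|U\cap I_u|\le2\theta_h,\qquad|U\cap O_u|\le15\theta_h.$$
*Then $|U\cap Y_u|\le\theta_h$.*

*Proof.* The set $U\cap(V_u^\circ\cup O_u)$ has the same boundary as $U$ within $V_u^\circ$. Hence $X=U\cap Y_u$ belongs to $\mathcal X_u$. Applying (2) to the block $I_u$ gives $|M_uX|\le3\theta_h<3w_h$. By Lemma 5.1(b) we have $|X|<w_h$, and then Lemma 5.1(a) gives $|X|\le\theta_h$. ∎

## 6. Duplicator's Strategy

Duplicator pretends that the first error occurs at a certain leaf $b$. When Spoiler comes too close, she moves $b$ to the left.

Let $b=u_0,u_1,\dots,u_L$ be the path from a leaf $b$ to the root. Let $Z_b$ be the set of gates that precede $O_b$. Put $F_0(b)=O_b$. For $h\ge1$, let $F_h(b)$ be the set that reads $O_{u_{h-1}}$ in (W2). Thus $F_h(b)$ consists of $O_{u_h}$ and, if $u_{h-1}$ is a left child, the entry block of its sibling. For every $h$,
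$$O_{u_h}\subseteq F_h(b)\subseteq V_{u_h}\setminus Z_b.$$

**Definition 6.1.** A set $U$ of gates is *$b$-thin* if $|U\cap F_h(b)|\le\theta_h$ for all $h$. The leaf $b$ is *quiet for $Q$* if $|Q\cap V_{u_h}|\le\theta_h$ for all $h$.

**Lemma 6.2.** *If $|Q|\le2^{L-1}$, then some leaf is quiet for $Q$.*

*Proof.* Call a node $u$ of height $h$ crowded if $|Q\cap V_u|>\theta_h$. Such a node has fewer than $2|Q\cap V_u|$ leaves at or below it. The maximal crowded nodes have disjoint sets $V_u$. So fewer than $2^L$ leaves lie at or below a crowded node. ∎

The following two lemmas allow Duplicator to answer a query and to move her leaf, respectively.

**Lemma 6.3 (Sum Lemma).** *Let $b$ be quiet for $Q$. If $U$ and $U'$ are $b$-thin and $\partial(U+U')\subseteq Q\cup Z_b$, then $U+U'$ is $b$-thin.*

*Proof.* Put $W=U+U'$, so that $|W\cap F_h(b)|\le2\theta_h$ for all $h$. Since $\theta_0<1$, neither $U$ nor $U'$ meets $F_0(b)$, and so neither does $W$.

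For $h\ge1$, apply (2) to the block $O_{u_{h-1}}$, which is disjoint from $Z_b$. Since $2\theta_h\le w_{h-1}$, Lemma 5.1(a) gives
$$3|W\cap F_h(b)|\le|W\cap O_{u_{h-1}}|+|Q\cap O_{u_{h-1}}|\le2\theta_{h-1}+\theta_{h-1}.$$
Hence $|W\cap F_h(b)|\le\theta_h$. ∎

**Lemma 6.4 (Retreat Lemma).** *Let $b$ be quiet for $Q$, and let $b'$ be a leaf to the left of $b$. If $U$ is $b'$-thin and $\partial U\subseteq Q\cup Z_{b'}$, then $U$ is $b$-thin.*

*Proof.* Let $u_0,\dots,u_L$ be the path of $b$, and let $u_k$ be the lowest common ancestor of $b$ and $b'$. Then $u_{k-1}$ is the right child of $u_k$. For $h>k$ we have $F_h(b)=F_h(b')$, so there is nothing to prove at those heights.

The set $V_{u_{k-1}}$ is disjoint from $Z_{b'}$. Since $b$ is quiet, it follows that
$$|\partial U\cap V_{u_h}|\le\theta_h\qquad\text{for }h<k.\tag{3}$$
We prove by downward induction on $h=k,\dots,0$ that
$$\big|U\cap\big(F_h(b)\cup I_{u_{h-1}}\big)\big|\le\theta_h,\tag{4}$$
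where $I_{u_{-1}}=\emptyset$. For $h=k$, the set $F_k(b)\cup I_{u_{k-1}}$ is exactly $F_k(b')$, so (4) holds.

Assume (4) for $h+1$. Then $|U\cap I_{u_h}|\le2\theta_h$ and $|U\cap F_{h+1}(b)|\le2\theta_h$. Apply (2) to the block $O_{u_h}$. By (3), and because each column has at most seven ones,
$$|U\cap O_{u_h}|\le\theta_h+7\cdot2\theta_h=15\theta_h.$$
Lemma 5.2 now gives $|U\cap Y_{u_h}|\le\theta_h$. Since $Y_{u_h}$ contains $F_h(b)\cup I_{u_{h-1}}$, this proves (4). ∎

**Theorem 6.5.** *In the query game on the circuit of Section 5, Duplicator can avoid losing as long as $|Q|\le2^{L-1}$.*

*Proof.* Let $b$ be the rightmost leaf that is quiet for the current $Q$. It exists by Lemma 6.2. Duplicator maintains two conditions.

- **(I1)** $\sigma$ is zero on $Q\cap Z_b$.
- **(I2)** If $U$ is $b$-thin and $\partial U\subseteq Q\cup Z_b$, then $\sum_{g\in\partial U\cap Q}\sigma(g)=0$.

*These conditions prevent a loss.* Suppose that all variables in the equation of $g$ belong to $Q$. Then $g\in Q$ and $\partial\{g\}\subseteq Q$. If $g\in F_h(b)$, quietness gives $\theta_h\ge1$. So $\{g\}$ is $b$-thin, and (I2) says that the equation holds.

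*They hold initially.* Here $Q=\{z\}$, and $z\notin Z_b$ gives (I1). Let $U$ be $b$-thin with $\partial U\subseteq\{z\}\cup Z_b$. Then $U$ misses $F_0(b)$. If $U$ misses $F_{h-1}(b)$, where $1\le h\le L$, then both $U$ and $\partial U$ miss $O_{u_{h-1}}$. By (2) and Lemma 5.1(a), $U$ also misses $F_h(b)$. Thus $z\notin U$. No gate reads $z$, so $z\notin\partial U$, and (I2) follows.

*They can be maintained.* Suppose that Spoiler asks for $x\notin Q$. Put $Q'=Q\cup\{x\}$, and let $b'$ be the rightmost leaf that is quiet for $Q'$. This leaf is also quiet for $Q$, so it equals $b$ or lies to the left of $b$. In particular, $Z_{b'}\subseteq Z_b$.

Therefore (I1) holds for $Q$ and $b'$. So does (I2), since by Lemma 6.4 every set that it concerns is already covered by (I2) for $Q$ and $b$.

Say that a set $U$ *forces* $x$ if $U$ is $b'$-thin and
$$x\notin Z_{b'},\qquad x\in\partial U\subseteq Q'\cup Z_{b'}.$$
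If some $U$ forces $x$, Duplicator answers
$$\sigma(x)=\sum_{g\in\partial U\cap Q}\sigma(g).$$
Otherwise she answers 0.

Her answer does not depend on the choice of $U$. For if $U$ and $U'$ both force $x$, then $\partial(U+U')\subseteq Q\cup Z_{b'}$. By Lemma 6.3 the set $U+U'$ is $b'$-thin, and (I2) shows that the two sums agree.

Condition (I1) now holds for $Q'$ and $b'$. For (I2), let $U$ be $b'$-thin with $\partial U\subseteq Q'\cup Z_{b'}$. If $U$ forces $x$, the required sum is zero by the choice of $\sigma(x)$. Otherwise $\partial U\subseteq Q\cup Z_{b'}$, and either $x\notin\partial U$ or $\sigma(x)=0$. The sum is then the same as it was for $Q$, namely zero. ∎

## 7. Final Theorems

It remains to pass from the circuit to structures. Recall that if Duplicator wins the $r$-round Ehrenfeucht–Fraïssé game on two structures, then they agree on all sentences of quantifier rank at most $r$ [Imm99].

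In the *bijective* game, she announces a bijection between the structures before each round, and must answer according to it. A win in that game gives the same conclusion for sentences with counting quantifiers [Hel96].

*Proof of Theorems 1.1 and 1.2.* The upper bounds are Propositions 3.1 and 3.3. For the lower bounds, take the circuit of Section 5.

*Path systems.* For each gate $g$, with inputs $p_1,\dots,p_k$, create elements $(g,j,a)$ for $0\le j\le k$ and $a\in\mathbb F_2$. Write $[g,a]$ for $(g,k,a)$. Let $S$ consist of the elements $(g,0,0)$. Let the rules be
$$R\big((g,j,a+c),\ (g,j-1,a),\ [p_j,c]\big)\qquad(1\le j\le k;\ a,c\in\mathbb F_2).$$
By induction, the accessible elements are exactly those with last coordinate 0. Let $A$ be this system with $T=\{[z,0]\}$, and let $B$ be the same system with $T=\{[z,1]\}$. Then $A$ satisfies PATH and $B$ does not.

Duplicator runs the strategy of Theorem 6.5 on the side. She begins by querying the inputs of $z$. When Spoiler selects an element belonging to a gate $g$, in either structure, she queries $g$ and its inputs. She then puts
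$$\tau(g,j)=\sigma(p_1)+\dots+\sigma(p_j)$$
and answers according to the map
$$(g,j,a)\longmapsto(g,j,a+\tau(g,j)).$$

The equation of $g$ is not violated, so $[g,a]$ is sent to $[g,a+\sigma(g)]$. The resulting map on selected elements is injective. It preserves $S$ in both directions because $\tau(g,0)=0$. It does the same for $R$ because $\tau(g,j)=\tau(g,j-1)+\sigma(p_j)$, and for $T$ because $\sigma(z)=1$. So it is a partial isomorphism.

Each round adds at most 22 gates to $Q$. Hence Duplicator wins the game with
$$r=\lfloor2^{L-1}/22\rfloor-1$$
rounds. She can also announce a bijection before each round. For each gate $g$ separately, she computes the map above that she would use if Spoiler were to select an element belonging to $g$, and she takes the union of these maps.

*Alternating graphs.* Make the elements of the path system existential vertices. Add an existential vertex $t$, with an edge to it from each element of $S$. For each rule, add a universal vertex $(g,j,a,c)$, with an edge from its conclusion and edges to its two premises. Let $s=[z,0]$ in the first graph and $s=[z,1]$ in the second. An element of the path system is winning exactly when it is accessible, so only the first graph satisfies AREACH.

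Duplicator plays as before. In addition, she fixes $t$ and maps
$$(g,j,a,c)\longmapsto\big(g,j,\ a+\tau(g,j-1),\ c+\sigma(p_j)\big).$$
The same identities show that edges and non-edges are preserved. The constant $s$ behaves as an element selected at the start, since the inputs of $z$ have been queried. Every universal vertex has exactly two successors.

*Size.* All of these structures have at most $C\,2^LL\log L$ elements, for an absolute constant $C$. Given a large $n$, take the greatest $L$ for which this quantity is at most $n$. Then
$$r=\Omega(2^L)=\Omega\!\left(\frac{n}{\log n\,\log\log n}\right).\qquad∎$$

## 8. Conclusions

We have determined the quantifier rank and the number of quantifiers needed for path system accessibility to within a factor of $\log\log n$. For alternating reachability on arbitrary graphs, both measures are $n/(\log n)^{\Theta(1)}$.

Two quantitative questions remain. The first is whether the factor $\log\log n$ is real. It enters our proof only through the count of the family $\mathcal X_u$, which forces $K$ to be of order $\log L$. The second is whether $O(n/\log n)$ quantifiers suffice when universal vertices have unrestricted degree.

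Our lower bound depends on the absence of an order. In the presence of a successor relation, a superlogarithmic lower bound on the number of quantifiers for either problem would separate NL from P [Imm81].
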